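\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\des}{\operatorname{des}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Matricial representation of all period doubling cascades of multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerrada and San Mart\'{\i}n found the permutation matrices of the cascade that starts at the fixed point of a unimodal map. We find those of every period doubling cascade of interval maps with at most $m$ turning points, starting at any periodic orbit. They are coded by $m$ binary sequences whose sum without carry is an alternating sequence.

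From this code we obtain the matrices in explicit block form, and we count them exactly. We also prove that every code is realized by a cascade of attracting orbits along a path of real polynomials of degree $m+1$.
\end{abstract}

\section{Introduction}

Period doubling is one of the commonest ways in which a family of maps becomes chaotic \cite{F}. An orbit of period $p$, called the stem, is replaced in turn by orbits of periods $2p,4p,\dots$ The topological content of this process is the sequence of permutations induced on these orbits or, equivalently, the sequence of their matrices.

For unimodal maps the sequence is known. Its symbolic form is due to Derrida, Gervois and Pomeau \cite{DGP}. San Mart\'{\i}n, Moscoso and Gonz\'alez G\'omez gave the permutations, first for $p=1$ and then for any stem \cite{SM1,SM2}. For $p=1$, Cerrada and San Mart\'{\i}n \cite{CS} wrote the matrix of the $2^k$-periodic orbit as an explicit arrangement of identity and anti-identity blocks, and asked about the limit $k\to\infty$.

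With more turning points the stem no longer determines the cascade. MacKay and Tresser \cite{MT1,MT2} described the binary tree of period doublings of bimodal maps. If the number of turning points is unrestricted and $p=1$, the permutations are the simple ones of Block and Bernhardt \cite{Bl,Be}, that is, the cycles of zero entropy \cite{ALM}. For general multimodal maps, much is known about the maps at the boundary of chaos \cite{HT,Sm,CT} and about the existence of cascades in generic families \cite{SY}. To our knowledge, three problems have not been solved for arbitrary modality and stem.

\begin{enumerate}
\item[i)] What are the matrices of the cascades with at most $m$ turning points?
\item[ii)] How many are there of each period? Cycles have been counted by descent set \cite{ET}, but that count does not isolate the doublings of a stem.
\item[iii)] Which sequences occur as cascades of attracting orbits of polynomials of degree $m+1$? Single polynomials with prescribed kneading data are known to exist \cite{dMvS}. Here a whole path is needed, and its only bifurcations must be the prescribed doublings.
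\end{enumerate}

We solve all three. The turning points of an orbit in a cascade obey one rule on their binary digits, and they determine its matrix (Theorem \ref{block}). Every sequence allowed by this rule is realized by polynomials of degree $m+1$, and no other sequence occurs even for continuous maps with $m$ turning points (Theorem \ref{main}). Theorem \ref{count} counts the matrices, and Theorem \ref{limit} treats the limit $k\to\infty$. The matrix of \cite{CS} is the case $m=p=1$.

The paper is organized as follows. After the definitions, we recall four known results and prove the digit rule. Then we show that any allowed doubling can be performed by polynomials. From these two facts we obtain the matricial representation, the count and the limit. We end with an example.

\section{Definitions and notation}

We write $[N]=\{0,\dots,N-1\}$. Congruences are modulo $2$, and $\oplus$ denotes binary addition without carry. A \emph{cycle} is a cyclic permutation of some $[N]$. A periodic orbit $x_0<\dots<x_{N-1}$ of $f$ has \emph{pattern} $\pi$ if $f(x_a)=x_{\pi(a)}$. Its matrix $A_\pi$ is defined by $A_\pi e_a=e_{\pi(a)}$. The identity and anti-identity matrices of order $n$ are $I_n$ and $I_n^*$. A map has at most $m$ turning points if its domain is a union of at most $m+1$ intervals on which it is monotone. Throughout, $m\ge1$.

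\begin{definition}
A \emph{cascade} is a jointly continuous family $f_s$, $s>0$, of maps of an interval (possibly $\R$), with periodic orbits $O_s$ that vary continuously in the Hausdorff metric and have period $2^kp$ for $k<s\le k+1$. The pattern is constant on $(k,k+1]$ and is denoted by $\pi_k$. The \emph{stem} is $\pi_0$.
\end{definition}

We call the doubling of an orbit of period $N$ \emph{nondegenerate} if its multiplier crosses $-1$ with nonzero speed and $(f^{2N})'''<0$ on the orbit at the crossing.

\begin{definition}
A permutation $\pi'$ of $[2N]$ \emph{lies over} a permutation $\pi$ of $[N]$ if $\lfloor\pi'(x)/2\rfloor=\pi(\lfloor x/2\rfloor)$ for all $x$. If both are cycles, $\pi'$ is a \emph{doubling} of $\pi$. Repeating this $k$ times gives the \emph{$k$-fold doublings}.
\end{definition}

\begin{definition}
For $1\le g\le N-1$, put $d_\pi(g)=1$ if $\pi(g)<\pi(g-1)$, and $d_\pi(g)=0$ otherwise. Put $\des\pi=\sum_g d_\pi(g)$. An index $1\le t\le N-2$ is a \emph{turning point} of $\pi$ if $d_\pi(t)\ne d_\pi(t+1)$.

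A \emph{marking} of $\pi$ of length $m$ is a pair $(\delta,T)$, with $\delta\in\{0,1\}$ and $T=(t_1\le\dots\le t_m)$ a list in $[N]$, such that
\begin{equation}\label{mark}
d_\pi(g)\equiv\delta+\#\{i:t_i\ge g\},\qquad 1\le g\le N-1 .
\end{equation}
\end{definition}

\begin{remark}\label{rem}
Rule (\ref{mark}) is the sign rule for a derivative $(-1)^\delta\prod_i(x-x_{t_i})$. An index $1\le t\le N-2$ is a turning point exactly when it appears in $T$ an odd number of times. For $N\ge2$ there is exactly one marking whose list has no repetitions and avoids $0$ and $N-1$: the list of turning points, with $\delta=d_\pi(N-1)$. Copies of $0$ may be added to any list. So $\pi$ has a marking of length $m$ if and only if it has at most $m$ turning points.
\end{remark}

Let $X=[p]\times\{0,1\}^{\mathbb N}$, ordered lexicographically. For $\xi=(a;b_1b_2\dots)\in X$ put $\xi|k=2^ka+\sum_{j\le k}2^{k-j}b_j\in[2^kp]$.

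\begin{definition}
Let $\theta$ be a cycle of $[p]$. An \emph{address} of length $m$ over $\theta$ consists of $\delta\in\{0,1\}$ and points $\tau_1\le\dots\le\tau_m$ of $X$, $\tau_i=(a_i;b_{i1}b_{i2}\dots)$, such that $(\delta,(a_i))$ marks $\theta$ and
\begin{equation}\label{rule}
b_{1j}+\dots+b_{mj}\equiv\delta+\des\theta+j\qquad\text{for all }j\ge1 .
\end{equation}
It defines a map $\Phi(a;b_1b_2\dots)=(\theta(a);b_1'b_2'\dots)$ of $X$ by
\begin{equation}\label{phi}
b_j'\equiv b_j+\delta+\#\{i:\tau_i\ge(a;b_1\dots b_{j-1}100\dots)\}.
\end{equation}
The \emph{permutations of the address} are given by $\pi_k(\xi|k)=\Phi(\xi)|k$. We write $T_k=(\tau_1|k,\dots,\tau_m|k)$.
\end{definition}

\begin{definition}
Let $\mathcal P_\delta\cong\R^m$ be the space of real polynomials $(-1)^\delta x^{m+1}+a_{m-1}x^{m-1}+\dots+a_0$. Let $(\delta,T)$ mark a cycle $\pi$, and put $\mu_a=\#\{i:t_i=a\}$. We denote by $H(\pi,T)$ the set of $f\in\mathcal P_\delta$ with an attracting real orbit $(x_a)$ of pattern $\pi$ such that the Fatou component $D_a$ of $x_a$ contains exactly $\mu_a$ critical points, counted with multiplicity.
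\end{definition}

Each $D_a$ is a topological disc, symmetric about $\R$. We use its Riemann map that is real and increasing on the interval $D_a\cap\R$ and sends $x_a$ to $0$. In these coordinates $f:D_a\to D_{\pi(a)}$ is a real Blaschke product $B_a$ of degree $\mu_a+1$ fixing $0$. The tuple $(B_a)$ is the \emph{model} of $f$.

\section{Theorems}

We use the following known results.

\begin{enumerate}
\item[K1] (Thurston's theorem, in the form of \cite{P,BMS}.) For each marking $(\delta,T)$ of a cycle $\pi$, exactly one $f\in\mathcal P_\delta$ has an orbit $(x_a)$ of pattern $\pi$ and critical points $x_{t_1},\dots,x_{t_m}$, listed with multiplicity. The expansion hypothesis in these references holds here because every $x_a$ lies on a periodic critical orbit.

\item[K2] (Milnor \cite[\S\S5, 7]{Mi}.) On a real hyperbolic component contained in $H(\pi,T)$, the map $f\mapsto(B_a)$ is a homeomorphism onto the space of all tuples of real Blaschke products that fix $0$ and have the same degrees and the same signs $B_a(1)$. In particular the component has a \emph{centre}, whose model is $(\pm z^{\mu_a+1})$.

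\item[K3] (Levin \cite[Theorem 2]{L}.) If a polynomial has an orbit of multiplier $-1$, that multiplier has nonzero differential in the space of normalized polynomials with the same critical multiplicities.

\item[K4] Real polynomials have no wandering intervals \cite[Ch.~IV]{dMvS}. Suppose two polynomials in $\mathcal P_\delta$ have real simple critical points with bounded orbits, and only repelling periodic orbits. If their critical orbits are ordered in the same way, then they are conjugate on $\R$ \cite[Ch.~II]{dMvS}, and hence equal by rigidity \cite{KSS} (see also \cite[\S3]{BvS}).
\end{enumerate}

We begin with the combinatorics. Part i) of the next lemma is the classical description of doublings, see \cite{Be,ALM}.

\begin{lemma}\label{step}
Let $\pi$ be a cycle of $[N]$.
\begin{enumerate}
\item[i)] A permutation $\pi'$ lying over $\pi$ is a cycle if and only if $\des\pi'\equiv\des\pi+1$.
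\item[ii)] Let $T'$ be a list in $[2N]$. Some permutation $\pi'$ lying over $\pi$ is marked by $(\delta,T')$ if and only if $(\delta,\lfloor T'/2\rfloor)$ marks $\pi$. It is then unique, and it is a cycle if and only if $\sum_it_i'\equiv\delta+\des\pi+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{i)} The permutations lying over $\pi$ are given by $\pi'(2a+b)=2\pi(a)+(b\oplus\varepsilon_a)$, with arbitrary $\varepsilon_a\in\{0,1\}$. They satisfy
\[
d_{\pi'}(2a+1)=\varepsilon_a,\qquad d_{\pi'}(2g)=d_\pi(g).
\]
The $N$-th power of $\pi'$ exchanges $0$ and $1$ exactly when $\sum_a\varepsilon_a=\des\pi'-\des\pi$ is odd. This is the condition for $\pi'$ to be a cycle.

\textbf{ii)} We have $t'\ge2g$ if and only if $\lfloor t'/2\rfloor\ge g$. So rule (\ref{mark}) for $\pi'$ at even arguments is rule (\ref{mark}) for $\pi$. At odd arguments it determines the $\varepsilon_a$. Summing it over all $2N-1$ arguments gives $\des\pi'\equiv\delta+\sum_it_i'$. Now apply i).
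\end{proof}

\begin{proposition}\label{nim}
Let $\theta$ be a cycle of $[p]$, let $n=2^k$, and let $T$ be a list in $[np]$. Some $k$-fold doubling of $\theta$ is marked by $(\delta,T)$ if and only if $(\delta,\lfloor T/n\rfloor)$ marks $\theta$ and
\begin{equation}\label{xor}
\bigoplus_i\,(t_i\bmod n)=
\begin{cases}\lfloor2n/3\rfloor&\text{if }\delta+\des\theta\text{ is even},\\
\lfloor n/3\rfloor&\text{if }\delta+\des\theta\text{ is odd}.\end{cases}
\end{equation}
This doubling is unique. For any address over $\theta$, the permutation $\pi_k$ is the $k$-fold doubling marked by $(\delta,T_k)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{step} $k$ times, to the lists $\lfloor T/2^{k-j}\rfloor$, $j=1,\dots,k$. After $j-1$ doublings the number of descents is congruent to $\des\theta+j-1$. So the $j$-th step gives a cycle exactly when the last digits of the numbers $\lfloor t_i/2^{k-j}\rfloor$ have sum congruent to $\delta+\des\theta+j$. These $k$ conditions are (\ref{xor}), because $\lfloor2n/3\rfloor$ and $\lfloor n/3\rfloor$ are the $k$-digit numbers $1010\dots$ and $0101\dots$

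For an address the conditions are (\ref{rule}). The inequality in (\ref{phi}) says $\tau_i|j\ge2a'+1$, where $a'=\xi|(j-1)$. So (\ref{phi}) changes the $j$-th digit by the number $\varepsilon_{a'}$ that Lemma \ref{step} prescribes.
\end{proof}

We now turn to polynomials.

\begin{lemma}\label{conn}
The set $H(\pi,T)$ is nonempty, open, connected and bounded.
\end{lemma}

\begin{proof}
All $m$ critical points of a map in $H(\pi,T)$ are attracted to one orbit. The pattern and the numbers $\mu_a$ persist along a real hyperbolic component, so $H(\pi,T)$ is a union of such components. By K2 each of them has a centre, and by K1 there is exactly one centre. The set lies in the connectedness locus, which is compact.
\end{proof}

The next proposition is the main step towards realization. Bruin and van Strien \cite{BvS} also use Blaschke models to study how classes of real polynomials with simple critical points meet. Here we need to connect two prescribed components, and the critical points may be multiple.

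\begin{proposition}\label{flip}
Let $\pi$ be a cycle of $[N]$, let $\pi'$ be a doubling of $\pi$ marked by $(\delta,T')$, and put $T=\lfloor T'/2\rfloor$. There is a smooth arc $f_s$ in $\mathcal P_\delta$, for $|s|$ small, that lies in $H(\pi,T)$ for $s<0$ and in $H(\pi',T')$ for $s>0$. Its attracting orbit undergoes a nondegenerate doubling at $s=0$.
\end{proposition}

\begin{proof}
\textbf{i) A family in $H(\pi',T')$.}
List the components $D_a$ in the order in which they are visited, as $U_0,\dots,U_{2N-1}$, with a critical point in $U_0$. Each pair $\{U_j,U_{j+N}\}$ has the form $\{D_{2a},D_{2a+1}\}$; call its members partners. Change the sign of the disc coordinates where necessary, so that the positive direction points towards the partner.

The centre maps the segment joining the periodic points of two partners monotonically onto the next such segment. Its model is therefore $z\mapsto z^{\ell_j}$ on $U_j$, with $\ell_0\ge2$. Put $L=\prod_j\ell_j$. For $0<q<1$ put
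\[
u=\frac{q-q^L}{1-q^{L+1}}\in(0,1),\qquad M(w)=\frac{w+u}{1+uw},
\]
and replace the last map of the model by $M(z^{\ell_{2N-1}})$. The return map $M(z^L)$ fixes $q$, with multiplier
\[
\rho(q)=\frac{Lq^{L-1}(1-q^2)}{1-q^{2L}},\qquad \rho(q)\to1\ \text{ as }q\to1 .
\]
Real automorphisms of the discs that fix $\pm1$ move this periodic orbit to the origins. So by K2 the new maps represent a polynomial $f\in H(\pi',T')$.

Let $y_j\in U_j\cap\R$ be the point with coordinate $0$ before this last change of coordinates. The critical points of $f$ are the $y_j$, with multiplicities $\ell_j-1$. We have $f(y_j)=y_{j+1}$ for $j<2N-1$. Since $u>0$, the point $f(y_{2N-1})$ lies between $y_0$ and $y_N$.

For $0\le j<N$ let $J_j$ be the segment with ends $y_j$ and $y_{j+N}$. These segments are disjoint, they are ordered like an orbit of $\pi$, and their interiors contain no critical point. Also $f(J_j)=J_{j+1}$ for $j<N-1$, and $f(J_{N-1})\subset J_0$. The return map $R=f^N:J_0\to J_0$ is decreasing. The attracting points $\beta\in U_0$ and $\beta'\in U_N$ have positive coordinates, so they lie in $J_0$. They are exchanged by $R$, and $h=R^2$ satisfies $h'(\beta)=h'(\beta')=\rho(q)$.

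\medskip
\textbf{ii) The limit $q\to1$.}
The polynomials and their filled Julia sets are uniformly bounded. Pass to a subsequence along which $f$, $y_j$, $\beta$ and $\beta'$ converge, and keep the same names for the limits.

Now $h'(y_0)=0$ and $h'(\beta)=1$, so $J_0$ is not a point. Neither are its images $J_j$. Their interiors are disjoint and contain no critical point. So $f$ is strictly monotone on each $J_j$, with the same orientation as before, and $h'>0$ in the interior of $J_0$.

The critical points $c_i$ of $f$ are real, so its Schwarzian derivative is
\[
\mathrm Sf=-\sum_i\frac1{(x-c_i)^2}-\frac12\Big(\sum_i\frac1{x-c_i}\Big)^2<0 .
\]
Hence $\mathrm Sh<0$. The function $\varphi=(h')^{-1/2}$ satisfies $\varphi''=-\frac12\varphi\,\mathrm Sh$, so it is strictly convex in the interior of $J_0$.

Suppose $\beta\ne\beta'$. Since $\varphi=1$ at both points, $h'>1$ between them. This is impossible, because $h$ fixes both. So $\beta=\beta'$; call this point $\alpha$. It is fixed by the strictly decreasing map $R$, so it is interior to $J_0$, and $R'(\alpha)=-1$.

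The chain rule gives $h''(\alpha)=0$, and then $h'''(\alpha)=\mathrm Sh(\alpha)<0$. Also $\varphi'(\alpha)=0$, so convexity gives $0\le h'<1$ on $J_0\setminus\{\alpha\}$. Thus $\alpha$ attracts all of $J_0$ under $R$.

The points $\alpha_j=f^j(\alpha)$ are interior to the $J_j$, so they form an orbit of pattern $\pi$. Under $f^N$ each $J_j$ is attracted to its own $\alpha_j$. Therefore the closed segments $J_j$ are still disjoint, and no two critical points have merged.

\medskip
\textbf{iii) Unfolding.}
Consider the normalized polynomials with the critical multiplicities of $f$. They have as local coordinates the constant term and the distinct critical points, the latter subject to one real linear relation. The multiplier $\lambda$ of the orbit of $\alpha$ is holomorphic in these coordinates and real at real points. By K3 its differential is not zero. (If $\delta=1$, a linear conjugacy makes the polynomials monic.) So there is a smooth arc $f_s$ in $\mathcal P_\delta$ through $f_0=f$, with real critical points of constant multiplicities, along which $\lambda'(0)<0$. The doubling is nondegenerate.

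Let $\alpha(s)$ and $\alpha_j(s)$ be the continuations of $\alpha$ and $\alpha_j$. The flip bifurcation theorem \cite[\S3.5]{GH} gives an open interval $V\ni\alpha$, independent of small $s$, with the following properties. For $s<0$, all of $V$ is attracted to the orbit of $\alpha(s)$. For $s>0$, all of $V\setminus\{\alpha(s)\}$ is attracted to a new attracting orbit of period $2N$, which has one point on each side of each $\alpha_j(s)$. The new pattern is $\pi'$, because the orientation of $f_s$ near $\alpha_j$ is the one that the maps in i) have on $J_j$.

It remains to locate the critical points. Each critical point $c(s)$ continues an end of some $J_j$. Choose $r$ with $f^r(J_j)\subset V$ and $f^r(\alpha_j)=\alpha$. The map $f^r$ is strictly monotone on $J_j$ and has nonzero derivative at $\alpha_j$. So, for small $s$, the map $f_s^r$ sends the segment from $c(s)$ to $\alpha_j(s)$ into $V$, and sends only its end $\alpha_j(s)$ to $\alpha(s)$.

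For $s<0$ this segment lies in the attracting basin, so $c(s)$ belongs to the Fatou component of $\alpha_j(s)$. For $s>0$ the segment with $\alpha_j(s)$ removed lies in the new basin, and it contains the new periodic point on that side. So $c(s)$ belongs to the component of that point. These are the positions prescribed by $T$ and $T'$.
\end{proof}

\section{Matricial representation of multimodal cascades}

\subsection{Matrix associated with an address}

Fix an address and $k\ge1$. For $1\le l\le k$ and $a\in[2^{k-l}p]$, consider the dyadic interval
\[
Q(l,a)=\{x\in[2^kp]:\lfloor x/2^l\rfloor=a\}.
\]
Call it \emph{plain} if no entry of $T_k$ lies strictly between its first and last elements. Let $E_{b,a}$ be the matrix of order $2^{k-l}p$ whose only nonzero entry is a $1$ in position $(b,a)$.

\begin{theorem}\label{block}
There are at most $p+m(k-1)$ maximal plain intervals, and
\[
A_{\pi_k}=\sum_{Q=Q(l,a)\ \text{maximal plain}}E_{\pi_{k-l}(a),\,a}\otimes K_Q .
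\]
Here $K_Q=I_{2^l}$ if $\delta+\#\{i:\tau_i|k\ge\max Q\}$ is even, and $K_Q=I^*_{2^l}$ if it is odd. The position $\pi_{k-l}(a)$ is given explicitly by (\ref{phi}).
\end{theorem}

\begin{proof}
Start with the $p$ intervals of size $2^k$, and repeatedly halve those that are not plain. Intervals of size $2$ are plain, and for each larger size at most $m$ intervals are halved. This gives a partition into the maximal plain intervals and proves the bound.

The permutation $\pi_k$ maps $Q(l,a)$ onto $Q(l,\pi_{k-l}(a))$. If $Q$ is plain, then by (\ref{mark}) the value $d_{\pi_k}(g)$ is constant for $\min Q<g\le\max Q$, and it has the stated parity. So $\pi_k$ is increasing or decreasing on $Q$ accordingly.
\end{proof}

\begin{remark}
For $m=p=1$ and $\delta=0$, rule (\ref{rule}) forces $\tau_1=(0;1010\dots)$. For $r<k$, the numbers whose first digit differing from $\tau_1|k$ is the $r$-th form a block $I^*_{2^{k-r}}$ if $r$ is odd, and a block $I_{2^{k-r}}$ if $r$ is even. This block occupies rows $2^{k-r},\dots,2^{k-r+1}-1$. A last block of order $2$ occupies rows $0$ and $1$. This is the matrix $A_{2^k}$ of \cite{CS}, where the orbit of a map with a maximum is labelled from right to left.
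\end{remark}

\subsection{Matricial representation}

We can now prove that Theorem \ref{block} gives exactly the matrices of the cascades.

\begin{theorem}\label{main}
Let $\theta$ be a cycle and let $\pi_0=\theta,\pi_1,\pi_2,\dots$ be permutations. The following are equivalent.
\begin{enumerate}
\item[a)] They are the patterns of a cascade of maps with at most $m$ turning points.
\item[b)] They are the permutations of an address of length $m$ over $\theta$.
\item[c)] They are the patterns of a cascade along a bounded smooth path of real polynomials of degree $m+1$, in which every doubling is nondegenerate and, for non-integer $s$, the orbit $O_s$ is attracting and attracts all critical points.
\end{enumerate}
If some $\pi_k$ has exactly $m$ turning points, the address is unique.
\end{theorem}

\begin{proof}
\textbf{a)$\Rightarrow$b).} For $s$ slightly larger than $k+1$, the points of $O_s$ form clusters around the points of $O_{k+1}$. By continuity, $f_s$ maps cluster $a$ injectively into cluster $\pi_k(a)$. Since $\pi_k$ is a cycle, all clusters have the same size, which must be $2$. So $\pi_{k+1}$ is a doubling of $\pi_k$.

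A pattern has no more turning points than the map. By Remark \ref{rem}, the markings of $\pi_k$ of length $m$ therefore form a nonempty finite set. By Lemma \ref{step}, halving the entries sends markings of $\pi_{k+1}$ to markings of $\pi_k$. K\"onig's lemma gives a compatible sequence of markings, that is, a value $\delta$ and points $\tau_i\in X$ such that $(\delta,T_k)$ marks $\pi_k$ for all $k$. By Proposition \ref{nim} this is an address with permutations $\pi_k$.

\textbf{b)$\Rightarrow$c).} Put $H_k=H(\pi_k,T_k)$. Proposition \ref{flip} gives an arc from $H_k$ to $H_{k+1}$ for every $k$. By Lemma \ref{conn}, consecutive arcs can be joined smoothly inside the open connected set that they share. Parametrize the resulting path so that $f_s\in H_k$ for $k<s<k+1$. Let $O_s$ be the attracting orbit, or the orbit of multiplier $-1$ when $s$ is an integer. This is the required cascade. The path lies in the connectedness locus, so it is bounded.

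\textbf{c)$\Rightarrow$a).} A polynomial of degree $m+1$ has at most $m$ turning points.

Finally, suppose that $\pi_k$ has exactly $m$ turning points. So does every later pattern, because a shorter marking of it would give a shorter marking of $\pi_k$. By Remark \ref{rem} their markings of length $m$ are unique, and these determine the address.
\end{proof}

\subsection{Number of matrices}

Let $W_{\theta,k}(z)$ be the polynomial whose coefficient of $z^j$ is the number of $k$-fold doublings of $\theta$ with exactly $j$ turning points. A marking of length $m$ of such a doubling can be continued to an address, by choosing further digits that satisfy (\ref{rule}). So the number of matrices of order $2^kp$ in the cascades of Theorem \ref{main} is the sum of the coefficients of $W_{\theta,k}$ up to $z^m$.

\begin{theorem}\label{count}
Let $n=2^k$.
\begin{enumerate}
\item[i)] If $p=1$ and $k\ge2$, then
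\[
W_{\theta,k}(z)=\frac2n\cdot\frac{(1+z)^n-(1-z^2)^{n/2}}{(1+z)^2}.
\]
If $p=2$ and $k\ge1$, the same formula holds with $2n$ in place of $n$.
\item[ii)] If $p\ge3$, $k\ge1$ and $\theta$ has $r$ turning points, then
\[
W_{\theta,k}(z)=\frac1n\,(1+z)^{2n-2}\,P_+(z)^{p-2-r}\,P_-(z)^r,
\]
where $P_\pm(z)=\frac12\big((1+z)^n\pm(1-z)^n\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{rem} we must count the pairs $(\delta,T)$ that satisfy Proposition \ref{nim}, where $T$ is a subset of $\{1,\dots,np-2\}$ and has weight $z^{|T|}$.

\textbf{i)} We use the character sum that gives the weight enumerator of the Hamming code \cite{MS}. Identify $([n],\oplus)$ with $\mathbb F_2^k$, and put $\mathbf 1=n-1$ and $\nu=\lfloor2n/3\rfloor$. The only condition is that the sum of $T$ is $\nu$ or $\nu\oplus\mathbf1$, according to $\delta$. Orthogonality of characters gives
\[
W_{\theta,k}(z)=\frac2n\sum_{\chi:\ \chi(\mathbf1)=1}\chi(\nu)\prod_{t\ne0,\mathbf1}(1+\chi(t)z).
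\]
The product is $(1+z)^{n-2}$ for the trivial character. It is $(1-z^2)^{n/2}/(1+z)^2$ for every other character in the sum. Since $\nu\ne0,\mathbf1$ when $k\ge2$, the values $\chi(\nu)$ of these other characters add up to $-1$. This proves the formula. The cycle of period $2$ is the only doubling of the fixed point, which gives the case $p=2$.

\textbf{ii)} Put $T^a=T\cap\{an,\dots,an+n-1\}$. The condition that $(\delta,\lfloor T/n\rfloor)$ marks $\theta$ has two parts. First, $\delta\equiv d_\theta(p-1)+|T^{p-1}|$, which determines $\delta$. Second, for $1\le a\le p-2$, the size of $T^a$ is odd exactly when $a$ is a turning point of $\theta$. Each of the two end blocks has $n-1$ available points. So these conditions alone give $(1+z)^{2n-2}P_+^{p-2-r}P_-^r$.

A monotone permutation has order at most $2$, so $\theta$ has a turning point $a$. For $w\in[n]$, replace every $t\in T^a$ by $t\oplus w$. This preserves $|T|$, $\delta$ and the conditions above. Since $|T^a|$ is odd, it adds $w$ to the left side of (\ref{xor}). Exactly one of the $n$ translates therefore satisfies (\ref{xor}).
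\end{proof}

For example, for $n=2^k\ge4$ there are $2$ unimodal cycles of zero entropy and period $n$, there are $n-4$ bimodal ones, and there are $(n-4)(n-5)/3$ trimodal ones.

Substituting $z=w/n$ shows that the number of $k$-fold doublings with exactly $m$ turning points is asymptotic to $C\,2^{k(m-1)}$ as $k\to\infty$. For $p=1$ the constant is $C=2/m!$. For $p\ge3$ and $m\ge r$ it is the coefficient of $w^m$ in $e^{2w}(\cosh w)^{p-2-r}(\sinh w)^r$.

\subsection{The limit $k\to\infty$}

The next theorem shows that the path of Theorem \ref{main} converges when the $\tau_i$ are distinct. This includes every cascade in which some pattern has exactly $m$ turning points.

\begin{theorem}\label{limit}
If $\tau_1<\dots<\tau_m$, the sets $H_k=H(\pi_k,T_k)$ converge to a single polynomial $F\in\mathcal P_\delta$. It has an orbit of pattern $\pi_k$ for every $k$. Its critical points lie in an invariant Cantor set, on which $F$ is conjugate to $\Phi$ by an increasing homeomorphism.
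\end{theorem}

\begin{proof}
Let $F$ be a limit of polynomials $f\in H_\kappa$ with $\kappa\to\infty$. By compactness it suffices to show that $F$ has the stated properties and is determined by the address. For large $\kappa$ each $D_b$ contains at most one critical point, which is then real by symmetry.

\textbf{i) Periodic orbits.} For $k\le\kappa$, let $J^k_a$ be the closed convex hull of the intervals $D_b\cap\R$ with $\lfloor b/2^{\kappa-k}\rfloor=a$. The map $f$ is monotone between consecutive intervals $D_b\cap\R$, so $f(J^k_a)\subset J^k_{\pi_k(a)}$.

For $k<\kappa$, let $G^k_a$ be the closed gap between $J^{k+1}_{2a}$ and $J^{k+1}_{2a+1}$. Its image covers $G^k_{\pi_k(a)}$. So $f$ has an orbit of pattern $\pi_k$ with one point in each $G^k_a$. By Lemma \ref{step}, $f$ reverses an odd number of these gaps, so the multiplier is negative. It is at most $-1$, because $f$ has only one attracting orbit.

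Pass to a diagonal subsequence along which all these intervals and orbits converge. The limit multipliers are at most $-1$. So the limit points are simple roots of $F^{2^kp}(x)=x$, and they cannot have collided. Thus $F$ has an orbit of pattern $\pi_k$ with a point in each limit interval $J_a^k$, for every $k$.

\textbf{ii) The Cantor set.} For $\xi\in X$ put $J_\xi=\bigcap_kJ^k_{\xi|k}$. These nonempty compact intervals are weakly ordered like $X$. They satisfy $F(J_\xi)\subset J_{\Phi(\xi)}$, and the $i$-th critical point lies in $J_{\tau_i}$.

We claim that they are disjoint. Suppose that $J_\xi$ meets $J_\eta$ with $\xi\ne\eta$. If some point of $X$ lay between $\xi$ and $\eta$, a whole cylinder would too, and periodic points of two different periods would separate $J_\xi$ from $J_\eta$. So $\xi$ and $\eta$ are adjacent in $X$. The same argument applies to $\Phi^j(\xi)$ and $\Phi^j(\eta)$ for every $j\ge0$.

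Choose $k$ with $\xi|k\ne\eta|k$. All these pairs then differ at level $k$, and only finitely many adjacent pairs do so. Hence $\xi$ is periodic under the bijection $\Phi$. This is impossible, since the $\pi_k$ are cycles of unbounded length. The claim follows.

The set $\Lambda=\bigcup_\xi J_\xi=\bigcap_k\bigcup_aJ^k_a$ is compact and forward invariant, and by the claim it contains no periodic point. A nondegenerate $J_\xi$ would therefore be a wandering interval. By K4 every $J_\xi$ is a point, and $\xi\mapsto J_\xi$ is the required conjugacy.

\textbf{iii) Uniqueness.} The closure of the critical orbits lies in $\Lambda$. That closure contains every attracting, parabolic or Cremer orbit, and the boundary of every Siegel disc \cite{Mi2}. Since $\Lambda$ is real and has no periodic point, all periodic orbits of $F$ are repelling. The critical points of $F$ are distinct, and their orbits are ordered like the $\Phi$-orbits of the $\tau_i$. By K4 these data determine $F$.
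\end{proof}

\section{Discussion}

As an example, take $p=1$, $\delta=0$ and $k=3$. Condition (\ref{xor}) asks for the sum $5$. The list $(5)$ gives the matrix of \cite{CS}. The list $(1,4)$ is also allowed, since $1\oplus4=5$, and it gives
\[
A_{\pi_3}=\begin{pmatrix}0&0&I_4\\0&I_2^*&0\\I_2&0&0\end{pmatrix},\qquad
0\to6\to2\to5\to1\to7\to3\to4\to0 .
\]
By Theorem \ref{main} this matrix appears in a cascade of cubic polynomials, and in no unimodal cascade. In all,
\[
W_{\theta,3}(z)=2z+4z^2+4z^3+4z^4+2z^5 .
\]
So quadratic, cubic and quartic cascades that start at a fixed point produce $2$, $6$ and $10$ of the $16$ possible matrices of order $8$.

Rule (\ref{rule}) explains why the unimodal cascade is unique: it leaves $m-1$ free digits at each doubling. For $m=1$ there is no choice. For $m=2$ one recovers the binary branching of \cite{MT1,MT2}. For $m=3$ the four allowed triples of digits are the vertices of a tetrahedron inscribed in the cube, and the addresses form a set of Sierpi\'nski type.

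The matrices themselves also have a limit. Give $X$ its uniform measure. The unitary operator $\psi\mapsto\psi\circ\Phi^{-1}$ acts as $A_{\pi_k}$ on the functions of $\xi|k$, and these functions, over all $k$, are dense in $L^2(X)$. As for any adding machine, its eigenvalues are simple. They are the roots of unity $\omega$ with $\omega^{2^kp}=1$ for some $k$, and the eigenvectors are $\sum_{j<2^kp}\omega^{-j}e_{\pi_k^j(0)}$. The spectrum therefore depends only on $p$. Cascades with the same stem are distinguished by the position of their blocks, not by their eigenvalues.

Two questions are not treated here. Theorem \ref{limit} does not cover addresses with repeated points, for which we have proved only that the path is bounded. Also, we have not determined the rate at which the sets $H_k$ converge, or how it depends on the address.

\end{document}
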